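\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bt}{\mathbf{t}}
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjA}{Conjecture A}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Alperin weights and dimensions]{Alperin weights of symmetric groups and dimensions of simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

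\begin{abstract}
Huang and Li conjecture that the simple modules in a $p$-block can be matched with its Alperin weights without increasing dimensions. We prove this for all $2$-blocks of symmetric groups. For symmetric groups at odd primes, we reduce the conjecture to principal blocks and prove it for all but finitely many of them.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $F$ be an algebraically closed field of characteristic $p>0$. An \emph{Alperin weight} of $G$ is a pair $(Q,W)$, where $Q$ is a $p$-subgroup of $G$ and $W$ is a simple projective $F[N_G(Q)/Q]$-module. Its \emph{degree} is $\dim W$. For a $p$-block $B$ of $G$, we write $\IBr(B)$ for the set of isomorphism classes of simple $B$-modules and $\mathcal{W}(B)$ for the set of conjugacy classes of Alperin weights belonging to $B$. Alperin's weight conjecture \cite{Alp} is the equality
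\[
|\IBr(B)|=|\mathcal{W}(B)|.
\]
Alperin and Fong established it for symmetric groups in \cite{AF}. A proof for all finite groups has been announced in \cite{OAI}; we will not use it.

Giannelli \cite{G} conjectured that McKay and Alperin--McKay bijections can be chosen so that no character is sent to one of larger degree, and he proved the McKay version for symmetric groups. That version was reduced to simple groups, and proved for $p=2$, by Hung, Mart\'inez and Navarro \cite{HMN}. Huang and Li then formulated the corresponding problem for modular representations \cite[Conjecture 1.2]{HL}.

\begin{conjA}[Huang--Li]
For every $p$-block $B$ of a finite group there is a bijection
\[
\varepsilon:\IBr(B)\rightarrow\mathcal{W}(B)
\]
such that the degree of $\varepsilon(D)$ is at most $\dim D$, for all $D\in\IBr(B)$.
\end{conjA}

In \cite{HL}, Conjecture A is proved for blocks with cyclic or Klein four defect groups, for inertial blocks and for blocks of $p$-solvable groups. Outside the $p$-solvable case, all the Alperin weights of these blocks are attached to the defect group. Here we treat symmetric groups, where many other radical subgroups contribute, and where the dimensions of the simple modules are unknown.

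\begin{thm}\label{thm: MAIN}
Let $B$ be a $p$-block of a symmetric group, of $p$-weight $w$.
\begin{itemize}
\item[(a)] If $p=2$, then Conjecture A holds for $B$.
\item[(b)] There is an absolute constant $C$ such that Conjecture A holds for $B$ whenever $pw\geq C$.
\end{itemize}
\end{thm}

The strategy is the one introduced in \cite{G}. One first factors out the degree attached to a core. One then shows that most global objects are large, and sends the few small ones by hand to small characters of wreath products. For ordinary characters the first step comes from the Littlewood--Richardson rule. For simple modules we replace it by the following result, in which $B(\gamma,w)$ is the block with $p$-core $\gamma$ and $p$-weight $w$.

\begin{thm}\label{thm: core}
For every prime $p$, every $p$-core $\gamma$ and every $w\geq 0$, there is a bijection $D\mapsto D_\gamma$ from $\IBr(B(\emptyset,w))$ to $\IBr(B(\gamma,w))$ such that
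\[
\dim D_\gamma\geq \chi^\gamma(1)\cdot\dim D.
\]
\end{thm}

The bijection is the action of an affine Weyl group element on Kleshchev's crystal. To obtain the inequality, we view formal characters as functions on a unipotent Kac--Moody group and show that they do not increase under a projection studied, in finite type, by Fomin and Shapiro \cite{FS}. This argument uses results of Geiss, Leclerc and Schr\"oer \cite{GLS} and ideas of Kashiwara, Kim, Oh and Park \cite{KKOP1,KKOP2}. For principal blocks, a determinant argument gives a bijection that bounds an Alperin weight in terms of the shape of the corresponding partition. We compare this bound with lower bounds for dimensions, which come from ladders \cite{LLT} and from restriction to elementary abelian subgroups, as in the work of Kleshchev, M\"uller and Tiep \cite{KMT}.

For odd primes our result falls short of a complete proof. Taking all primes together, finitely many principal blocks $B(\emptyset,w)$ remain to be checked, and the constant $C$ given by our argument is far too large for this to be done by computer.

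\section{Background and Notation}\label{sec: 2}

Our references for symmetric groups are \cite{James} and \cite{Olsson}. We identify a partition $\la$ with its set of nodes $(x,y)$, where $x$ is the row index. We write $\ell(\la)$ for its number of parts, and $\bar\la$ for the partition obtained by deleting its first row. For $a,b\geq 0$ we set
\[
|\la|_{a,b}=|\{(x,y)\in\la\mid x>a,\ y>b\}|.
\]
The Specht module $S^\la$ has dimension $\chi^\la(1)$. If $\la$ is $p$-regular, its head $D^\la$ is simple, and its other composition factors $D^\nu$ satisfy $\nu\rhd\la$. The simple modules of $B(\gamma,w)$ are labelled by the set $\cR(\gamma,w)$ of $p$-regular partitions with $p$-core $\gamma$ and $p$-weight $w$.

\subsection{Cores and quotients}
We display partitions on an abacus with $p$ runners and a number of beads divisible by $p$. The $p$-core of $\la$ is $C_p(\la)$, and its $p$-quotient is $(\la^{(0)},\ldots,\la^{(p-1)})$. Deleting the $R$ beads in the largest positions deletes the first $R$ rows of $\la$.

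\begin{lem}\label{lem: abacus}
Let $\la$ be a partition.
\begin{itemize}
\item[(a)] For all $a,b\geq0$ we have $|\la|_{a,b}\geq |C_p(\la)|_{a,b}+p\sum_s|\la^{(s)}|_{a,b}$.
\item[(b)] If $C_p(\la)=\emptyset$, then $C_p(\bar\la)=(1^i)$ for some $0\leq i<p$.
\end{itemize}
\end{lem}
\begin{proof}
Remove the nodes of the quotient one at a time. Removing $(x,y)$ from $\la^{(s)}$ moves a bead into a gap on runner $s$. That runner has $x-1$ beads after this bead and $y-1$ gaps before this gap. Hence the $p$ nodes of the corresponding rim hook have row index at least $x$ and column index at least $y$. This gives (a).

In (b), all runners of $\la$ carry the same number $q$ of beads. So $C_p(\bar\la)$ has $\beta$-set $\{0,1,\ldots,pq-1\}$ with one of the last $p$ elements omitted.
\end{proof}

\subsection{Alperin weights of symmetric groups}

\begin{define}\label{def: tower}
A \emph{slot} of \emph{level} $|u|=d\geq1$ is a word $u=u_1\cdots u_d$ in the letters $0,1,\ldots,p-1$, with $u_1\neq0$. Cut $u$ before each nonzero letter. The lengths of the pieces form a composition $(c_1,\ldots,c_t)$ of $d$, the \emph{type} of $u$, and we put
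\[
\st(u)=p^{\binom{c_1}{2}+\cdots+\binom{c_t}{2}}.
\]
A \emph{tower} of \emph{size} $w$ is a family $\kappa=(\kappa_u)$ of $p$-cores, indexed by the slots, such that $\sum_up^{|u|-1}|\kappa_u|=w$. Let $\cT(w)$ be the set of these. If $m_c$ is the total number of nodes in the slots of type $c$, we define
\[
\deg\kappa=\prod_c m_c!\cdot\prod_u\frac{\st(u)^{|\kappa_u|}\,\chi^{\kappa_u}(1)}{|\kappa_u|!}.
\]
\end{define}

For a radical subgroup $Q$ of $S_n$, the group $N_{S_n}(Q)/Q$ is the direct product of a symmetric group and of wreath products $(\mathrm{GL}_{c_1}(p)\times\cdots\times \mathrm{GL}_{c_t}(p))\wr S_{m_c}$. The $(p-1)^t$ slots $u$ of type $c$ index the defect zero characters of $\prod_i\mathrm{GL}_{c_i}(p)$, which have degree $\st(u)$. The classification in \cite[Section 2]{AF} therefore reads as follows.

\begin{thm}[Alperin--Fong]\label{thm: AF}
The set $\mathcal{W}(B(\gamma,w))$ is in bijection with $\cT(w)$, and the Alperin weight labelled by $\kappa$ has degree $\chi^\gamma(1)\deg\kappa$.
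\end{thm}

\begin{example}
For $p=2$ there are two towers of size $2$. They consist of one node in slot $11$ or in slot $10$, and have degrees $1$ and $2$. They label the Alperin weights of $S_4$ attached to a Sylow $2$-subgroup and to the normal Klein four group.
\end{example}

\begin{nota}\label{not: plant}
To \emph{plant} a partition $\mu$ at a slot $u$ is to set $\kappa_u=C_p(\mu)$ and then, recursively, to plant each $\mu^{(s)}$ at the slot $us$. This is the core tower of \cite{Olsson}. Planting $\mu^j$ at the slot $j$, for $1\leq j<p$, is a bijection from the tuples of partitions $(\mu^1,\ldots,\mu^{p-1})$ of total size $w$ to $\cT(w)$. By Lemma \ref{lem: abacus}(a),
\begin{equation}\label{eq: plant}
|\mu^j|_{a,b}\geq\sum_{u\,:\,u_1=j}p^{|u|-1}|\kappa_u|_{a,b}.
\end{equation}
Let $v=\sum_{d\geq1}v_dp^{d-1}$ be the $p$-adic expansion of an integer $v\geq0$, and let $j$ be a nonzero letter. The \emph{filler} of size $v$ at $j$ consists of the core $(v_d)$ in the slot $j1^{d-1}$, for each $d$. It has degree $1$.
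\end{nota}

\subsection{Degenerate affine Hecke algebras}\label{sec: hecke}
Let $I=\mathbb{Z}/p\mathbb{Z}$ and let $\cH_n$ be the degenerate affine Hecke algebra over $F$. All $\cH_n$-modules are finite dimensional, and the polynomial generators act on them with eigenvalues in $I$. For $\mathbf{j}\in I^n$, let $M_{\mathbf{j}}$ be the corresponding generalised eigenspace of $M$. We call $\mathbf{j}$ a \emph{word of} $M$ if $M_{\mathbf{j}}\neq0$. An $FS_n$-module is an $\cH_n$-module through the Jucys--Murphy elements, and $\dim S^\la_{\mathbf{j}}$ is the number of standard $\la$-tableaux with residue sequence $\mathbf{j}$. We write $M\circ M'$ for the module induced from $M\boxtimes M'$.

Let $\mathfrak{g}$ be the Kac--Moody algebra of type $A_{p-1}^{(1)}$, with simple roots $\alpha_i$, simple coroots $h_i$, fundamental weights $\Lambda_i$ and simple reflections $s_i$. Let $\mathfrak{n}$ be the subalgebra generated by the Chevalley generators $f_i$. For a dominant weight $\Lambda$, let $V(\Lambda)$ be the irreducible module with highest weight vector $v_\Lambda$. We use the following results of Grojnowski, Kleshchev and Vazirani, all of which can be found in \cite[Chapters 4, 5, 8, 9 and 11]{Kle}.

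\begin{itemize}
\item[(H1)] There is a unique simple module $L(i^b)$ with the word $i^b$, and it has dimension $b!$. Hence $b_1!\cdots b_l!$ divides $\dim M_{\mathbf{j}}$ if $\mathbf{j}=i_1^{b_1}\cdots i_l^{b_l}$.

\item[(H2)] Let $S$ be simple, and let $b$ be maximal such that a word of $S$ ends in $i^b$. The sum of the $S_{\mathbf{j}}$ with $\mathbf{j}$ ending in $i^b$ is $S_0\boxtimes L(i^b)$, where $S_0$ is simple and has no word ending in $i$. Moreover, $S$ is the head of $S_0\circ L(i^b)$.

\item[(H3)] The rule $f_{j_n}\cdots f_{j_1}\mapsto\dim M_{\mathbf{j}}$ defines a linear form $\ch_M$ on $U(\mathfrak{n})$. The words of $M\circ M'$ are the shuffles of those of $M$ and $M'$, and $\ch_{M\circ M'}=\ch_M\ch_{M'}$ in the graded dual of $U(\mathfrak{n})$.

\item[(H4)] For $\Lambda$ dominant and $\sigma$ in the Weyl group, there is a simple module $C(\sigma\Lambda)$ with $\ch_{C(\sigma\Lambda)}(u)=\xi(uv_\Lambda)$, where $\xi$ is a nonzero linear form on $V(\Lambda)$ supported on the weight $\sigma\Lambda$. The modules $C(\sigma\Lambda_0)$ are the Specht modules labelled by $p$-cores.

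\item[(H5)] Suppose that the $p$-core $\gamma$ has exactly $a>0$ addable nodes of residue $i$, and let $\gamma^+$ be the $p$-core obtained by adding all of them. The crystal operator $\tilde f_i^{\,a}$ is a bijection $\IBr(B(\gamma,w))\to\IBr(B(\gamma^+,w))$, and $D$ is a composition factor of the $a$-fold $i$-restriction of $\tilde f_i^{\,a}D$.
\end{itemize}

\section{Preliminary results}

The first lemma allows us to treat small and large modules by unrelated constructions.

\begin{lem}\label{lem: match}
Let $B=B(\emptyset,w)$ and let $\tau>0$. Suppose that the following hold.
\begin{itemize}
\item[(a)] There is a bijection $\theta:\IBr(B)\to\cT(w)$ with $\deg\theta(D)\leq\max\{\tau,\dim D\}$ for all $D$.
\item[(b)] There is an injection $\iota$ from $\{D\in\IBr(B)\mid\dim D<\tau\}$ to $\cT(w)$ with $\deg\iota(D)\leq\dim D$.
\end{itemize}
Then Conjecture A holds for $B$.
\end{lem}
\begin{proof}
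For every $x$, there are at least as many towers of degree at most $x$ as there are simple modules of dimension at most $x$. This follows from (a) if $x\geq\tau$, and from (b) if $x<\tau$. Now list both sets in weakly increasing order and match them term by term.
\end{proof}

\subsection{A lower bound for dimensions}
For a partition $\la$ we set
\[
E(\la)=\prod_{(x,y)\in\la}\Big\lceil\frac{x}{p-1}\Big\rceil.
\]
Put $\omega_R=\lceil (R+1)/(p-1)\rceil/\lceil R/(p-1)\rceil\geq1$. Then
\begin{equation}\label{eq: abel}
E(\la)=\prod_{R\geq1}\omega_R^{|\la|_{R,0}}
\qquad\text{and}\qquad
\prod_{(x,y)\in\la}\Big\lceil\frac{\min\{x,y\}}{p-1}\Big\rceil=\prod_{R\geq1}\omega_R^{|\la|_{R,R}}.
\end{equation}
When $p=2$ the cores are the staircases $\rho_r=(r,r-1,\ldots,1)$, and we write
\[
T_r=|\rho_r|,\qquad A_r=\chi^{\rho_r}(1),\qquad L_r=E(\rho_r)=1!\,2!\cdots r!,\qquad g_r=A_r/L_r.
\]

\begin{lem}\label{lem: ladder}
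If $\la$ is $p$-regular, then $\dim D^\la\geq E(\la)$. If $p=2$, then moreover $\dim D^\la\geq g_rE(\la)$ for every $r\leq\ell(\la)$.
\end{lem}
\begin{proof}
A \emph{ladder} is a set of nodes on which $x+(p-1)y$ is constant. We order the ladders by this constant. Suppose that $\la$ has $b_j$ nodes in the $j$-th ladder, and let $i_j$ be their common residue. Since $\la$ is $p$-regular, these are the top $b_j$ nodes of the ladder, and so $\prod_jb_j!=E(\la)$.

The word $i_1^{b_1}i_2^{b_2}\cdots$ is a word of $S^\la$, and it is a word of $S^\nu$ only if $\nu\unlhd\la$ \cite[Section 6]{LLT}. Hence it is a word of $D^\la$, and (H1) gives the first claim.

Let $p=2$. The first $r$ ladders of $\la$ form $\rho_r$. So the restriction of $D^\la$ to $\cH_{T_r}\otimes\cH_{|\la|-T_r}$ has a composition factor $S\boxtimes M$, where $S$ lies in the block $B(\rho_r,0)$ and $M$ has the word $i_{r+1}^{b_{r+1}}i_{r+2}^{b_{r+2}}\cdots$. Then $\dim S=A_r$ and $\dim M\geq E(\la)/L_r$.
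\end{proof}

\subsection{A bijection that controls shapes}

\begin{prop}\label{prop: theta}
For every $p$-core $\gamma$ there is a bijection $\Theta:\cR(\gamma,w)\to\cT(w)$ with the following property. If $\kappa=\Theta(\la)$ and $R\geq0$, then there are integers $a_0,\ldots,a_{p-1}\geq0$ with sum $R$ such that
\[
\sum_up^{|u|}\,|\kappa_u|_{a_{u_1},\,a_0}\leq|\la|_{R,0}.
\]
\end{prop}
\begin{proof}
We identify $\chi^\la$ with the Schur function $s_\la$, and write $\pi_a$ for the power sums. Restriction to $p$-regular classes has kernel spanned by the products $\pi_{pa}s_\nu$. By the Murnaghan--Nakayama rule, all constituents of $\pi_{pa}s_\nu$ have the same $p$-core as $\nu$.

Let $X_0,\ldots,X_{p-1}$ be sets of variables. For $\la$ with $p$-core $\gamma$ put
\[
\Phi(s_\la)=\pm s_{\la^{(0)}}(X_0)\cdots s_{\la^{(p-1)}}(X_{p-1}),
\]
where the sign is the $p$-sign of $\la$. This is the classical isometry between a block and a wreath product (see for instance \cite{BG}). Again by the Murnaghan--Nakayama rule, $\Phi$ turns multiplication by $\pi_{pa}$ into multiplication by $\pi_a(X_0)+\cdots+\pi_a(X_{p-1})$. Factoring out these sums eliminates $X_0$, and replaces $s_\nu(X_0)$ by $\pm s_{\nu'}(X)$, where $X=X_1\cup\cdots\cup X_{p-1}$.

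The Brauer characters of the $S^\la$ with $\la\in\cR(\gamma,w)$ are a basis for the span of the Brauer characters of $B(\gamma,w)$. It follows that the functions
\[
\phi_\la=s_{(\la^{(0)})'}(X)\prod_{j=1}^{p-1}s_{\la^{(j)}}(X_j),\qquad\la\in\cR(\gamma,w),
\]
are a basis for the functions of degree $w$ that are symmetric in each of $X_1,\ldots,X_{p-1}$. The products $\prod_js_{\mu^j}(X_j)$ form another basis. A nonzero term in the determinant of the transition matrix gives a bijection $\la\mapsto(\mu^1,\ldots,\mu^{p-1})$ such that $\prod_js_{\mu^j}(X_j)$ occurs in $\phi_\la$. We obtain $\Theta(\la)$ by planting each $\mu^j$ at $j$.

Fix $\la$ and $R$, and suppose that $a_s$ of the $R$ largest beads of $\la$ lie on runner $s$. After deleting these beads we have a partition of $|\la|_{R,0}$, of $p$-weight
\[
v=\sum_s|\la^{(s)}|_{a_s,0}\leq|\la|_{R,0}/p.
\]
Form the product with one factor $s_{(1^b)}(X)$ for each part $b$ of $\la^{(0)}$, and one factor $s_{(b)}(X_j)$ for each part $b$ of $\la^{(j)}$, where $j\geq1$. Every constituent of $\phi_\la$ occurs in this product.

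Multiply first the factors coming from the first $a_s$ parts of each $\la^{(s)}$. By Pieri's rule, the $j$-th component of any constituent is then built from at most $a_j$ horizontal strips and $a_0$ vertical strips. So it does not contain the node $(a_j+1,a_0+1)$. The remaining factors add $v$ nodes in all. Therefore $\sum_j|\mu^j|_{a_j,a_0}\leq v$, and \eqref{eq: plant} completes the proof.
\end{proof}

\section{A proof of Theorem \ref{thm: core}}

Fix a $p$-core $\gamma\neq\emptyset$. Choose $p$-cores $\emptyset=\gamma_0\subset\gamma_1\subset\cdots\subset\gamma_l=\gamma$ such that $\gamma_j$ arises from $\gamma_{j-1}$ by adding all its $a_j>0$ addable nodes of residue $i_j$. Then $\sigma=s_{i_l}\cdots s_{i_1}$ is a reduced expression, and $S^\gamma=C(\sigma\Lambda_0)$. Our aim is to show that $S^\gamma$ has the smallest dimension among all modules with the word
\[
\mathbf{j}_\gamma=i_1^{a_1}\cdots i_l^{a_l}.
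\]

Let $N$ be the pro-unipotent group attached to $\mathfrak{n}$. Its coordinate ring is the graded dual of $U(\mathfrak{n})$, so each $\ch_M$ is a function on $N$. Put
\[
x(\bt)=\exp(t_lf_{i_l})\cdots\exp(t_1f_{i_1})\qquad\text{and}\qquad z=\exp\Big(\sum_{i\in I}f_i\Big).
\]
For an $\cH_n$-module $M$ we have
\begin{equation}\label{eq: values}
\ch_M(z)=\frac{\dim M}{n!},\qquad
\ch_M(x(\bt))=\sum_{b_1+\cdots+b_l=n}\dim M_{i_1^{b_1}\cdots i_l^{b_l}}\prod_j\frac{t_j^{b_j}}{b_j!}.
\end{equation}
By (H1), the second expression is a polynomial with nonnegative integer coefficients. We say that $M$ is \emph{visible} if this polynomial is nonzero.

For $M=C(\sigma\Lambda)$ the polynomial is a single monomial, in which $t_j$ has exponent $\langle h_{i_j},s_{i_{j-1}}\cdots s_{i_1}\Lambda\rangle$. To see this, let $\sigma'=s_{i_l}\sigma$. The vector $x(t_1,\ldots,t_{l-1},0)v_\Lambda$ lies in the Demazure module with lowest weight $\sigma'\Lambda$. The only weight of that module on the $\alpha_{i_l}$-string through $\sigma\Lambda$ is $\sigma'\Lambda$, so the claim follows by induction on $l$.

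Exactly $\prod_ja_j!$ standard $\gamma$-tableaux have residue sequence $\mathbf{j}_\gamma$. Hence
\begin{equation}\label{eq: monomial}
\ch_{S^\gamma}(x(\bt))=t_1^{a_1}\cdots t_l^{a_l}.
\end{equation}
Let $\varpi=\sum_i\Lambda_i$, let $K=C(\sigma\varpi)$ and let $\Delta=\ch_K$. Then $\Delta(x(\bt))$ is a monomial in which every $t_j$ occurs.

Let $N'$ be the subgroup of $N$ corresponding to the root spaces $\mathfrak{g}_{-\beta}$ with $\beta>0$ and $\sigma^{-1}\beta>0$. The quotient $Y=N'\backslash N$ is an affine space of dimension $l$, defined over $\mathbb{R}$. Let $q:N\to Y$ be the projection, and let $\cA=\mathbb{C}[Y]\subseteq\mathbb{C}[N]$. The linear forms $\xi$ of (H4) are fixed by $N'$, so $\ch_{S^\gamma}$ and $\Delta$ lie in $\cA$. We need the following fact about the unipotent cell $N^\sigma\subseteq N$. Up to transposition, it is proved in \cite[Section 8]{GLS}.

\begin{itemize}
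\item[(U)] The set $x((\mathbb{C}^\times)^l)$ is a dense subset of $N^\sigma$, and $q$ restricts to an isomorphism of varieties from $N^\sigma$ onto $Y_\Delta=\{y\in Y\mid\Delta(y)\neq0\}$.
\end{itemize}

The next two lemmas have counterparts for quiver Hecke algebras in \cite{KKOP1,KKOP2}. We prove them in the form that we need.

\begin{lem}\label{lem: independent}
The polynomials $\ch_S(x(\bt))$, where $S$ runs over the visible simple modules, are linearly independent.
\end{lem}
\begin{proof}
Order monomials lexicographically, comparing first the exponents of $t_l$, then those of $t_{l-1}$, and so on. We show by induction on $l$ that the leading monomial determines $S$. For $l=0$ this is trivial.

Take $b$ and $S_0$ as in (H2), for $i=i_l$. The module $S$ has a word $i_1^{b_1}\cdots i_l^{b_l}$, and this is a shuffle of $i_l^b$ with a word of $S_0$. The latter has the form $i_1^{c_1}\cdots i_l^{c_l}$ and does not end in $i_l$, so $c_l=0$. Thus $S_0$ is visible for the sequence $(i_1,\ldots,i_{l-1})$.

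By (H2), no power of $t_l$ higher than $t_l^b$ occurs in $\ch_S(x(\bt))$, and the coefficient of $t_l^b$ is the nonzero polynomial attached to $S_0$. So the leading monomial determines $b$ and, by induction, $S_0$. Hence it determines $S$.
\end{proof}

\begin{lem}\label{lem: span}
Every element of $\cA$ is a linear combination of functions $\ch_S$, with $S$ simple and visible.
\end{lem}
\begin{proof}
Call a module \emph{good} if, for every final segment $j_r\cdots j_n$ of any of its words, $-\sigma^{-1}(\alpha_{j_r}+\cdots+\alpha_{j_n})$ is a sum of simple roots. If $\beta$ is such a sum $\alpha_{j_r}+\cdots+\alpha_{j_n}$ for the module $K$, then $\sigma\varpi+\beta$ is a weight of $V(\varpi)$, and so is $\varpi+\sigma^{-1}\beta$. Hence $K$ is good. Composition factors and induction products of good modules are good.

Let $\xi$ be the linear form attached to $K$. Since $\varpi$ is regular, the stabiliser of $\xi$ in $N$ is $N'$. The orbit of $\xi$ lies in a finite dimensional space, and it is closed because $N$ acts there unipotently. So $\cA$ is generated by the functions $g\mapsto\xi(gf_{j_r}\cdots f_{j_1}v_\varpi)$. Each of them equals $\ch_M$, where $M$ is the generalised eigenspace in $K$ of the first $r$ polynomial generators, for the eigenvalues $j_1,\ldots,j_r$. These modules $M$ are good. Therefore $\cA$ lies in the span of the $\ch_S$ with $S$ simple and good.

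Let $S$ be simple and good. A root vector $f$ of $N'$ is a combination of monomials in the $f_i$, whose weight is not that of any final segment of a word of $S$. So $\ch_S(fu)=0$ for all $u\in U(\mathfrak{n})$, which means that $\ch_S\in\cA$. By (U), a nonzero element of $\cA$ does not vanish on all the $x(\bt)$. Hence $S$ is visible.
\end{proof}

In finite type, the following positivity property is due to Fomin and Shapiro \cite{FS}.

\begin{lem}\label{lem: positive}
There is $\bt\in\mathbb{R}_{>0}^l$ such that $q(x(\bt))=q(z)$.
\end{lem}
\begin{proof}
Let $P=q(x(\mathbb{R}_{>0}^l))\subseteq Y_\Delta(\mathbb{R})$. For $\bt\in\mathbb{R}^l_{>0}$, the function $s\mapsto\Delta(\exp(sf_{i_l})x(\bt))$ vanishes only at $s=-t_l$. So $x(\bt)$ determines $t_l$ and, by induction on $l$, all of $\bt$. By (U), the map $q\circ x$ is therefore injective on $\mathbb{R}_{>0}^l$. By invariance of domain, $P$ is open.

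Suppose that a sequence of points $q(x(\bt))$ of $P$ converges in $Y_\Delta(\mathbb{R})$. By (U), the values $\sum_i\ch_{L(i)}(x(\bt))=t_1+\cdots+t_l$ are bounded. So a subsequence of the $\bt$ converges in $\mathbb{R}^l_{\geq0}$. Its limit has no zero coordinate, because $\Delta$ does not vanish there. Hence $P$ is also closed in $Y_\Delta(\mathbb{R})$.

Finally, consider the path $x(1-s,\ldots,1-s)\exp(s\sum_if_i)$, for $0\leq s\leq1$. Since $\Delta$ is nonnegative on monomials in the $f_i$, \eqref{eq: values} shows that it is positive along this path. The image of the path in $Y_\Delta(\mathbb{R})$ starts in $P$ and ends at $q(z)$, so $q(z)\in P$.
\end{proof}

\begin{prop}\label{prop: minimal}
If $\mathbf{j}_\gamma$ is a word of the $\cH_{|\gamma|}$-module $M$, then $\dim M\geq\chi^\gamma(1)$.
\end{prop}
\begin{proof}
By (U), there are $r\geq0$ and $\psi\in\cA$ such that $\ch_M\Delta^r$ and $\psi$ agree on $N^\sigma$. The function $\ch_M\Delta^r$ is the sum of the $\ch_S$ over the composition factors $S$ of $M\circ K\circ\cdots\circ K$. By Lemmas \ref{lem: independent} and \ref{lem: span}, the sum over the visible factors is exactly $\psi$, as a function on $N$. The other factors are positive at $z$. With $\bt$ as in Lemma \ref{lem: positive}, we obtain
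\[
\ch_M(z)\Delta(z)^r\geq\psi(z)=\psi(x(\bt))=\ch_M(x(\bt))\Delta(x(\bt))^r=\ch_M(x(\bt))\Delta(z)^r.
\]
Here $\Delta(z)>0$. Now \eqref{eq: values} and \eqref{eq: monomial} give
\[
\ch_M(z)\geq\ch_M(x(\bt))\geq t_1^{a_1}\cdots t_l^{a_l}=\ch_{S^\gamma}(x(\bt))=\ch_{S^\gamma}(z),
\]
where the last equality holds because $\ch_{S^\gamma}\in\cA$. Multiplying by $|\gamma|!$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: core}]
We may assume that $\gamma\neq\emptyset$. Put $D_\gamma=\tilde f_{i_l}^{\,a_l}\cdots\tilde f_{i_1}^{\,a_1}D$. By (H5) this is a bijection, and the restriction of $D_\gamma$ to $\cH_{pw}\otimes\cH_{|\gamma|}$ has a composition factor $D\boxtimes M$ such that $\mathbf{j}_\gamma$ is a word of $M$. Apply Proposition \ref{prop: minimal}.
\end{proof}

Together with Theorem \ref{thm: AF}, this gives the reduction that we wanted.

\begin{cor}\label{cor: reduction}
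If Conjecture A holds for $B(\emptyset,w)$, then it holds for $B(\gamma,w)$, for every $p$-core $\gamma$.
\end{cor}

\section{The prime $2$}

In this section $p=2$. There is one slot of each type, so a tower $\kappa$ with $\kappa_u=\rho_{r(u)}$ has degree
\[
\deg\kappa=\prod_u\st(u)^{T_{r(u)}}A_{r(u)}.
\]

\begin{lem}\label{lem: two}
Let $\la\in\cR(\gamma,w)$ and let $\kappa=\Theta(\la)$. Then either $\deg\kappa\leq2^w$, or
\[
(\deg\kappa)^2\leq2^wg_rE(\la)\quad\text{for some }r\leq\ell(\la).
\]
In particular, $\deg\kappa\leq\max\{2^w,\dim D^\la\}$.
\end{lem}
\begin{proof}
Suppose first that $r(u)\leq4$ for all $u$. By Lemma \ref{lem: stairs}(a), each node in a slot of level $d$ contributes at most $2^{\binom d2+1}\leq2^{2^{d-1}}$ to the degree. So $\deg\kappa\leq2^w$.

Now suppose that $r(u)\geq5$ for some $u$. Since $|\rho_r|_{a,b}$ depends only on $a+b$, Proposition \ref{prop: theta} gives $\sum_u2^{|u|}|\kappa_u|_{R,0}\leq|\la|_{R,0}$ for all $R$. It follows that $r(1)\leq\ell(\la)$ and, by \eqref{eq: abel}, that
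\begin{equation}\label{eq: budget}
g_{r(1)}E(\la)\geq A_{r(1)}L_{r(1)}\prod_{|u|\geq2}L_{r(u)}^{2^{|u|}}.
\end{equation}
Let $\eta_r=1$ for $r\leq4$ and $\eta_r=2^{10}$ for $r\geq5$. For the slot $1$, with $r=r(1)$, Lemma \ref{lem: stairs}(b) gives
\begin{equation}\label{eq: one}
\eta_rA_r^2\leq2^{T_r}A_rL_r.
\end{equation}

Let $u$ have level $d\geq2$. Put $e_u=2,4,4$ for $u=100,\,1000,\,10000$ respectively, and $e_u=0$ otherwise. Then $\st(u)^2\leq2^{2^{d-1}+e_u}$. Indeed, $\st(u)^2=2^{d(d-1)}$ for $u=10^{d-1}$, and $\st(u)^2\leq2^{(d-1)(d-2)}$ for all other $u$. We also have $2e_u+4\leq2^d$. So if $r=r(u)\geq1$, parts (b) and (c) of Lemma \ref{lem: stairs} give
\begin{equation}\label{eq: higher}
\eta_r\,\st(u)^{2T_r}A_r^2\leq2^{2^{d-1}T_r}\,2^{e_uT_r}L_r^4\leq2^{e_u}\,2^{2^{d-1}T_r}L_r^{2^d}.
\end{equation}
Multiply \eqref{eq: one} and all the inequalities \eqref{eq: higher}. Since $\sum_ue_u=10$ and some $\eta_{r(u)}$ equals $2^{10}$, \eqref{eq: budget} yields $(\deg\kappa)^2\leq2^wg_{r(1)}E(\la)$. The last assertion follows from Lemma \ref{lem: ladder}.
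\end{proof}

It remains to place the small modules.

\begin{prop}\label{prop: twosmall}
There is an injection $\iota$ from $\{\la\in\cR(\emptyset,w)\mid\dim D^\la<2^w\}$ to $\cT(w)$ such that $\deg\iota(\la)\leq\dim D^\la$.
\end{prop}
\begin{proof}
Let $\la$ lie in this set, and let $k=|\bar\la|$. We have
\begin{equation}\label{eq: depth}
\dim D^\la\geq E(\la)=2^k\prod_{x\geq3}(x/2)^{\la_x},
\end{equation}
so $k<w$. Write $k=2j+\epsilon$ with $\epsilon\in\{0,1\}$. By Lemma \ref{lem: abacus}(b), $\bar\la\in\cR(\rho_\epsilon,j)$.

For $v\geq4$, the \emph{marked filler} of size $v$ is obtained from the filler of size $v$ by moving its node of highest level $d\geq3$ from the slot $1^d$ to the slot $1^{d-1}0$. It has degree $2$. Neither kind of filler uses a slot beginning with $10$.

\smallskip

\textbf{Case 1.} Suppose that $k$ is even or that $k\leq w-3$. Let $\bar\kappa=\Theta(\bar\la)\in\cT(j)$. For every slot $1y$, put the core $\bar\kappa_{1y}$ in the slot $10y$. This has total size $2j$. Complete it to a tower $\iota(\la)$ with the filler of size $w-2j$, marked if $\epsilon=1$. From $\iota(\la)$ we recover $\bar\kappa$ and $\epsilon$, and hence $\la$.

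If $1y$ has level $d$, then $\st(10y)\leq2^d\,\st(1y)$ and $d\leq2^{d-1}$. Therefore
\[
\deg\iota(\la)\leq2^{j+\epsilon}\deg\bar\kappa.
\]
If $\deg\bar\kappa\leq2^j$, then $\deg\iota(\la)\leq2^k\leq\dim D^\la$. Otherwise, Lemmas \ref{lem: two} and \ref{lem: ladder} give, for some $r\leq\ell(\bar\la)$,
\[
(\deg\iota(\la))^2\leq2^{3j+2\epsilon}g_rE(\bar\la)\leq4^kg_rE(\bar\la)\leq g_rE(\la)^2\leq(\dim D^\la)^2.
\]
The third inequality holds because $4x\leq(x+1)^2$ for every row index $x$ of $\bar\la$.

\smallskip

\textbf{Case 2.} Suppose that $k=w-1$ is odd. Since $g_3=4/3$, a third row would give $\dim D^\la\geq g_3E(\la)\geq2^w$. So $\la=(w+1,w-1)$. Let $\iota(\la)$ have one node in the slot $101^{d-1}$ for each term $2^{d-1}$ of the binary expansion of $w/2$. Its degree is at most $2^{w/2}\leq2^k$. All its nodes lie in slots beginning with $10$, so it was not used in Case 1.

\smallskip

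\textbf{Case 3.} Suppose that $k=w-2$ is odd, so that $\dim D^\la<4\cdot2^k$. Lemma \ref{lem: ladder} and \eqref{eq: depth} force $\la_3\leq2$ and $\la_4=0$. The partition $(k-1,1)$ has $2$-core $(2,1)$. Hence either $\bar\la=(k)$, or $\bar\la=(k-2,2)$ with $k\geq5$.

Put $(2,1)$ in the slot $1$, and add the filler of even size $w-3$, marked in the second case. The two towers have degrees $2$ and $4$, so the degree is at most $2^k$ in each case. They were not used in Case 1, where the slot $1$ has at most one node.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: MAIN}(a)]
By Lemma \ref{lem: two} and Proposition \ref{prop: twosmall}, we can apply Lemma \ref{lem: match} with $\tau=2^w$. Now use Corollary \ref{cor: reduction}.
\end{proof}

\section{Odd primes}

Let $p$ be odd. All towers of size at most $1$ have degree $1$, so we assume that $w\geq2$. Put $h=\lfloor pw/2\rfloor$, so that $h\geq\max\{3,w\}$, and let
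\[
H=\langle(1,2),(3,4),\ldots,(2h-1,2h)\rangle\leq S_{pw}.
\]
The \emph{rank} of a linear character of $H$ is the number of these generators that it sends to $-1$. For a simple $FS_{pw}$-module $D$, let $r(D)$ be the largest rank that occurs in the restriction of $D$ to $H$. For $0<\delta\leq1/20$, we call $D$ \emph{$\delta$-small} if $r(D)\leq\delta h$ or $r(D\otimes\sgn)\leq\delta h$. Note that tensoring with $\sgn$ permutes $\IBr(B(\emptyset,w))$.

\begin{lem}\label{lem: rank}
Let $D=D^\la$ be a simple $FS_{pw}$-module.
\begin{itemize}
\item[(a)] We have $\dim D\geq\binom{h}{r(D)}$ and $|\bar\la|\leq2r(D)$.
\item[(b)] If $D$ is not $\delta$-small, then $\dim D\geq2^{\delta h}$.
\end{itemize}
\end{lem}
\begin{proof}
The $\binom hr$ characters of rank $r$ are conjugate under the normaliser of $H$. So $\dim D\geq\binom hr$ whenever the rank $r$ occurs in $D$.

The image of a polytabloid in $D^\la$ is nonzero, and it is negated by every transposition in the column group. That group contains $\sum_y\lfloor\la'_y/2\rfloor\geq|\bar\la|/2$ disjoint transpositions. This proves (a).

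For (b), it suffices to find a rank $r$ in $D$ with $\delta h<r<(1-\delta)h$, since $\binom hr\geq2^{\min\{r,h-r\}}$. Suppose that there is none. As $D$ is not $\delta$-small, the sum $U$ of the eigenspaces of rank at most $\delta h$ is nonzero and proper. A Coxeter generator commutes with all but at most two generators of $H$, so it changes ranks by at most $2$. Since $(1-2\delta)h>2$, the subspace $U$ is a submodule, which is a contradiction.
\end{proof}

For a node $(x,y)$ of a core $\kappa_u$ in a tower, we write
\[
d=|u|\qquad\text{and}\qquad t=\lceil\min\{x,y\}/(p-1)\rceil.
\]
In the rest of this section, products without an index run over all nodes of the tower.

\begin{lem}\label{lem: cost}
Let $\kappa$ be a tower of size $v$.
\begin{itemize}
\item[(a)] We have $\deg\kappa\leq\prod p^{d^2+4}t^{3/2}\leq p^{5v}\prod t^{3/2}$.
\item[(b)] If all slots beginning with $j$ are empty, then adding a filler at $j$ multiplies the degree by at most $p^v$.
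\end{itemize}
\end{lem}
\begin{proof}
Divide the $i$-th diagonal hook of a partition $\nu$ into a row and a column, and give both pieces the mass $1/(6i^{3/2})$. The masses sum to less than $1$. A standard tableau is determined by the set of entries in each piece. So the multinomial theorem shows that $\chi^\nu(1)$ is at most the product of $6\min\{x,y\}^{3/2}\leq p^4t^{3/2}$ over the nodes of $\nu$.

There are at most $p^d$ slots of a given type of level $d$. Hence the multinomial coefficients and the factors $\st(u)$ in Definition \ref{def: tower} contribute at most $p^{d+\binom d2}\leq p^{d^2}$ for each node. Since $d^2+4\leq5p^{d-1}$, we obtain (a).

In (b), the core $(v_d)$ multiplies the degree by $\binom{m_c+v_d}{m_c}\leq p^{m_c}$, where $c=(1^d)$. The sum of the $m_c$ is at most $v$.
\end{proof}

\begin{prop}\label{prop: largew}
There is an absolute constant $c$ such that Conjecture A holds for $B(\emptyset,w)$ whenever $w\geq p^c$.
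\end{prop}
\begin{proof}
Let $\delta=p^{-24}$ and $\tau=2^{\delta w}$. We check the two hypotheses of Lemma \ref{lem: match}.

\smallskip

\textbf{Hypothesis (a).} Let $\kappa=\Theta(\la)$. Proposition \ref{prop: theta} gives $\sum_up^{|u|}|\kappa_u|_{R,R}\leq|\la|_{R,0}$ for all $R$. By \eqref{eq: abel}, we deduce that $\prod t^3\leq\prod t^{p^d}\leq E(\la)$. So Lemma \ref{lem: cost}(a) gives
\[
\deg\kappa\leq Z\cdot E(\la)^{2/3},\qquad\text{where }Z=\prod p^{d^2+4}t^{-1/2}.
\]
Choose an absolute constant $d_0$ such that $d^2+4\leq p^{d-27}$ for all $d>d_0$ and all $p\geq3$, and put $b=d_0^2+4$. The nodes with $d>d_0$ contribute at most $wp^{-26}$ to $\log_pZ$. Those with $d\leq d_0$ and $t>p^{2b}$ contribute at most $0$.

The remaining nodes lie in the first $p^{2b+1}$ rows or columns of fewer than $p^{d_0}$ cores. Consecutive parts of a $p$-core differ by less than $p$, so a $p$-core with a row of length $a$ has at least $a^2/(2p)$ nodes. The same holds for columns. Therefore
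\[
\log_pZ\leq wp^{-26}+2b\,p^{d_0+2b+1}\sqrt{2pw}.
\]
If $w\geq p^c$ for a suitable absolute constant $c$, the right-hand side is at most $wp^{-25}/2$. Since $p^{1/(2p)}\leq2^{1/3}$, we then have $Z\leq\tau^{1/3}$. By Lemma \ref{lem: ladder},
\[
\deg\kappa\leq\tau^{1/3}E(\la)^{2/3}\leq\max\{\tau,\dim D^\la\}.
\]

\smallskip

\textbf{Hypothesis (b).} By Lemma \ref{lem: rank}(b), it is enough to define $\iota$ on the $\delta$-small modules. Suppose that $r=r(D^\la)\leq\delta h$, and let $k=|\bar\la|$. Then $k\leq2r<w/2$. Define $\iota(D^\la)$ by planting $\bar\la$ at the slot $2$ and adding the filler of size $w-k$ at $1$.

By Lemma \ref{lem: abacus}(b), the planted nodes of level $1$ have $t=1$. So \eqref{eq: plant} and \eqref{eq: abel} show that the product of $t^3$ over the planted nodes is at most $E(\bar\la)\leq E(\la)$. Lemmas \ref{lem: cost}, \ref{lem: rank} and \ref{lem: ladder} now give
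\[
(\deg\iota(D^\la))^2\leq p^{12k}E(\la)\leq\delta^{-r}E(\la)\leq\binom hrE(\la)\leq(\dim D^\la)^2.
\]
For the other $\delta$-small modules $D$, apply this construction to $D\otimes\sgn$, planting at $1$ and filling at $2$. The filler has size greater than $w/2$, so the two families of towers are disjoint. Hence $\iota$ is injective.
\end{proof}

\begin{prop}\label{prop: largep}
Let $c$ be as in Proposition \ref{prop: largew}. For all sufficiently large primes $p$, Conjecture A holds for $B(\emptyset,w)$ whenever $w\leq p^c$.
\end{prop}
\begin{proof}
Let $\delta=1/20$, $\tau=2^{\delta h}$ and $c'=5+3c/2$. By Lemma \ref{lem: cost}(a), a tower of size $v\leq p^c$ has degree at most $p^{c'v}$. For large $p$ we have $p^{c'w}\leq\tau$, so Hypothesis (a) of Lemma \ref{lem: match} holds. It remains to define $\iota$ on the $\delta$-small modules.

Write each of them, in one fixed way, as $D=D^\la\otimes\sgn^\epsilon$, with $\epsilon\in\{0,1\}$ and $r=r(D^\la)\leq\delta h$. Let $\bar\la$ have $p$-core $(1^i)$ and $p$-weight $j$. Then $pj\leq2r$, and so $j\leq w/20$.

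Call a letter \emph{free} if it is larger than $\lceil p/4\rceil$. If $r=0$, then $D$ is trivial or the sign module. We send these two modules to the fillers of size $w$ at two different free letters.

Suppose that $r\geq1$. As $p$ is large, we can attach distinct pairs $a<b$ of free letters to the $2p$ possible values of $(\epsilon,i)$. Split the $p$-quotient of $\bar\la$ into $\lceil p/4\rceil$ quadruples, padding with empty partitions. Replace each quadruple by the partition that has it as $4$-quotient and has empty $4$-core. These partitions have total size $4j$, and we plant them at the slots $1,\ldots,\lceil p/4\rceil$. Then add the filler of size $w-4j-1\geq1$ at $a$, and one node in the slot $b$. This defines $\iota(D)$.

The free letters at which nonempty slots begin determine $(\epsilon,i)$. The other slots determine the $p$-quotient of $\bar\la$. So $\iota$ is injective.

The last node multiplies the degree by the final number of nodes of level $1$. Hence Lemma \ref{lem: cost} gives
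\[
\deg\iota(D)\leq p^{4j(c'+1)}\min\{w,\,4j+p\}.
\]
If $j=0$, this is at most $h\leq\binom hr$. If $j\geq1$ and $p$ is large, it is at most
\[
p^{(4c'+6)j}\leq2^{pj/2}\leq2^r\leq\binom hr.
\]
In both cases $\deg\iota(D)\leq\dim D$, by Lemma \ref{lem: rank}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: MAIN}(b)]
By part (a) and Propositions \ref{prop: largew} and \ref{prop: largep}, Conjecture A holds for $B(\emptyset,w)$ for all but finitely many pairs $(p,w)$. Corollary \ref{cor: reduction} extends this to all cores.
\end{proof}

\section{Appendix}

We prove here the estimates on staircases that were used in Lemma \ref{lem: two}. Recall that $\eta_r=1$ for $r\leq4$ and $\eta_r=2^{10}$ for $r\geq5$.

\begin{lem}\label{lem: stairs}
The following hold.
\begin{itemize}
\item[(a)] If $r\leq4$, then $A_r\leq2^{T_r}$.
\item[(b)] If $r\geq0$, then $\eta_rA_r\leq2^{T_r}L_r$ and $\eta_rA_r\leq L_r^2$.
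\item[(c)] If $r\geq1$, then $2^{T_r-1}\leq L_r^2$.
\end{itemize}
\end{lem}
\begin{proof}
The hook length formula gives $A_r=T_r!/\prod_{i=1}^r(2i-1)!!$. All the claims for $r\leq5$ can be read from the following table.
\[
\begin{array}{c|cccccc}
r&0&1&2&3&4&5\\ \hline
2^{T_r}&1&2&8&64&1024&32768\\
A_r&1&1&2&16&768&292864\\
L_r&1&1&2&12&288&34560
\end{array}
\]
Let $r\geq6$. The integers $T_{r-1}+1,\ldots,T_r$ have mean $(r^2+1)/2$, which is at most $(2r/e)^2$. So their product is at most $(2r/e)^{2r}\leq(2r)!$, and
\[
\frac{A_r}{A_{r-1}}\leq\frac{(2r)!}{(2r-1)!!}=2^r\,r!.
\]
The first inequality in (b) follows by induction. Since $2^r\leq r!$ for $r\geq 6$, induction also gives $2^{T_r}\leq L_r$ for all $r\geq5$. This implies the second inequality in (b), as well as (c).
\end{proof}

\end{document}
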